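\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Id}{Id}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Uniform convexity and the pointwise BPB property]{On uniform convexity and the pointwise Bishop--Phelps--Bollob\'as property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
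Dantas, Kadets, Kim, Lee and Mart\'{\i}n used Pisier's renorming theorem to prove that a Banach space $X$ is uniformly convex of some power type if $(X,Y)$ has the pointwise Bishop--Phelps--Bollob\'as property for every $Y$. We give a short proof which needs only the Hahn--Banach theorem and the parallelogram law for scalars, and which yields the optimal power type $2$. The hypothesis is applied once, to an operator of rank at most two with values in a fixed renorming of $c_0$. This renorming is thus an explicit range space for which $L_p$, $p>2$, fails the property, as those authors requested. We also give a direct proof of their theorem on range spaces, extended to all strictly convex spaces.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Throughout, the scalar field $\K$ may be $\R$ or $\C$. For Banach spaces $X$ and $Y$, the symbols $B_X$, $S_X$, $X^*$ and $\mathcal{L}(X,Y)$ stand for the closed unit ball, the unit sphere, the dual, and the space of bounded linear operators from $X$ to $Y$. The remaining terminology is collected in subsection~\ref{subsec:notation}.

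The study of operator versions of the Bishop--Phelps--Bollob\'as theorem began with Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}. In their setting, an operator which almost attains its norm at a point is to be made norm attaining by small changes of both the operator and the point. Dantas, Kim and Lee \cite{DKL} considered the variant in which only the operator may change.

\begin{definition}[\cite{DKL,DKKLM}]\label{def:pBPB}
A pair $(X,Y)$ has the \emph{pointwise Bishop--Phelps--Bollob\'as property} (\emph{pointwise BPB property}) if to each $\eps>0$ there corresponds $\tilde\eta(\eps)>0$ such that, for any $x\in S_X$ and any norm-one $T\in\mathcal{L}(X,Y)$ with $\|Tx\|>1-\tilde\eta(\eps)$, some $S\in\mathcal{L}(X,Y)$ satisfies
\[
\|S\|=\|Sx\|=1\qquad\text{and}\qquad\|S-T\|<\eps.
\]
One calls $X$ a \emph{universal pointwise BPB domain space} if this holds for all $Y$, and $Y$ a \emph{universal pointwise BPB range space} if it holds for all uniformly smooth $X$.
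\end{definition}

Hilbert spaces are universal pointwise BPB domain spaces \cite[Theorem~2.5]{DKL}. In the opposite direction, the main theorem of Dantas, Kadets, Kim, Lee and Mart\'{\i}n \cite[Theorem~3.1]{DKKLM} states that every universal pointwise BPB domain space $X$ is uniformly convex, with $\delta_X(\eps)\geq C\eps^q$ for some $C>0$ and $2\leq q<\infty$. They obtain $q=2$ under the additional assumption that $X$ is isomorphic to a Hilbert space \cite[Corollary~3.5]{DKKLM}.

Their proof, which is the only one we know of, has four stages. A stability result for sums of range spaces gives a function $\tilde\eta$ common to all $Y$. A result of \cite{DKL} shows that $X$ is uniformly smooth, hence superreflexive. Pisier's theorem \cite{Pi} then supplies an equivalent norm of power type, which is mixed into the given norm with a small weight. Finally, the convexity of the mixed norm is carried back to $X$ by means of invertible operators and the duality mapping.

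Our aim is to give a proof without these stages. A midpoint inequality for $x+y$ and $x-y$ involves only the direction $y$. So the perturbation of the norm need not be uniformly convex in every direction: the squared modulus of one functional norming $y$ is enough. The original norm can in turn be replaced by the maximum of the moduli of two functionals, after which the range space no longer depends on $X$.

Two underlying ideas come from earlier work. The use of rotund range spaces, renormings of $c_0$ among them, to restrict the points where an operator can attain its norm is due to Lindenstrauss \cite{Lin}. Applying a Bishop--Phelps--Bollob\'as type hypothesis to a slightly rounded norm is the strategy of \cite[\S 3]{ACKLM} and \cite[\S 3]{DKKLM}; see also \cite{KL}. What we add is the rounding in one direction at a time, inside a single fixed space.

Section~\ref{sec:domain} contains the proof, which gives $q=2$ in all cases, and two applications. In section~\ref{sec:range}, which is independent of it, we shorten the proof of the theorem on range spaces \cite[Theorem~4.4]{DKKLM} and weaken its hypotheses. Section~\ref{sec:compact} records the version for compact operators, and section~\ref{sec:problems} lists two questions.

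\subsection{Notation and terminology}\label{subsec:notation}
For $0<\eps\leq2$, the \emph{modulus of convexity} $\delta_X(\eps)$ is the infimum of $1-\|(a+b)/2\|$ over all $a,b\in B_X$ with $\|a-b\|\geq\eps$. \emph{Uniform convexity} means that $\delta_X$ is positive, and \emph{strict convexity} means that every point of $S_X$ is an extreme point of $B_X$. The \emph{modulus of smoothness} $\rho_X(t)$ is the supremum of $\frac12(\|x+y\|+\|x-y\|)-1$ over $\|x\|=1$ and $\|y\|\leq t$, and $X$ is \emph{uniformly smooth} if $\rho_X(t)=o(t)$ as $t\to0$. We write $w(k)$ for the $k$-th coordinate of $w\in c_0$, where $k\in\N=\{1,2,\dots\}$, and $(e_k)$ for the unit vector basis.

\section{Universal pointwise BPB domain spaces}\label{sec:domain}

Let $Z$ be the space $c_0$ with the familiar strictly convex norm
\[
\|w\|=\Bigl(\|w\|_\infty^2+\sum_{k=1}^\infty2^{-k}|w(k)|^2\Bigr)^{1/2}.
\]
It is a Banach space, since $\|w\|_\infty\leq\|w\|\leq\sqrt2\,\|w\|_\infty$. The following statement contains \cite[Theorem~3.1]{DKKLM}.

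\begin{theorem}\label{thm:main}
Suppose that $(X,Z)$ has the pointwise BPB property, as is the case when $X$ is a universal pointwise BPB domain space. Then $X$ is uniformly convex, and there is $C>0$ such that
\[
\delta_X(\eps)\geq C\eps^2\qquad(0<\eps\leq2).
\]
\end{theorem}

We need one inequality in $Z$.

\begin{lemma}\label{lem:Z}
For all $u,v\in Z$ and $n\in\N$,
\[
\|u\|^2+2^{-n}|v(n)|^2\leq\frac{\|u+v\|^2+\|u-v\|^2}{2}.
\]
\end{lemma}

\begin{proof}
By the convexity of $\|\cdot\|_\infty^2$ and the parallelogram law in each coordinate, the right-hand side is at least $\|u\|_\infty^2+\sum_k2^{-k}\bigl(|u(k)|^2+|v(k)|^2\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde\eta$ be as in Definition~\ref{def:pBPB} for $(X,Z)$, and fix $n\in\N$ with $2^{-n}\leq\tilde\eta(1/4)$. We show that
\begin{equation}\label{eq:main}
\|x\|^2+2^{-n-4}\|y\|^2\leq\frac{\|x+y\|^2+\|x-y\|^2}{2}\qquad(x,y\in X).
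\end{equation}
This is clear for $x=0$, so by homogeneity we may assume that $\|x\|=1$. Choose $x^*,y^*\in S_{X^*}$ with $x^*(x)=1$ and $y^*(y)=\|y\|$, and define $T\in\mathcal{L}(X,Z)$ by
\[
Tz=y^*(z)\,e_n+x^*(z)\,e_{n+1}\qquad(z\in X).
\]
Then
\[
1\leq\|Tx\|\leq\|T\|\leq\bigl(1+2^{-n}+2^{-n-1}\bigr)^{1/2}\leq1+2^{-n},
\]
so $\|Tx\|/\|T\|>1-2^{-n}\geq1-\tilde\eta(1/4)$. Hence there is $S\in\mathcal{L}(X,Z)$ with
\[
\|S\|=\|Sx\|=1\qquad\text{and}\qquad\Bigl\|S-\frac{T}{\|T\|}\Bigr\|<\frac14.
\]
Since $(Ty)(n)=\|y\|$, $\|T\|\leq2$, and the norm of $Z$ dominates each coordinate,
\[
|(Sy)(n)|\geq\frac{\|y\|}{\|T\|}-\frac{\|y\|}{4}\geq\frac{\|y\|}{4}.
\]
Lemma~\ref{lem:Z} with $u=Sx$ and $v=Sy$ now gives
\[
1+2^{-n-4}\|y\|^2\leq\frac{\|S(x+y)\|^2+\|S(x-y)\|^2}{2}\leq\frac{\|x+y\|^2+\|x-y\|^2}{2},
\]
which is \eqref{eq:main}.

Finally, let $a,b\in B_X$ with $\|a-b\|\geq\eps$. Applying \eqref{eq:main} to $x=(a+b)/2$ and $y=(a-b)/2$, we get
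\[
1-\|x\|\geq\frac{1-\|x\|^2}{2}\geq2^{-n-7}\eps^2.
\]
Thus $C=2^{-n-7}$ works.
\end{proof}

Inequality \eqref{eq:main} is the usual homogeneous form of $2$-uniform convexity; see \cite{BCL}. We may always assume that $\tilde\eta(1/4)\leq1$, and the least admissible $n$ then gives $C\geq\tilde\eta(1/4)/256$.

By \cite[Corollary~3.6]{DKKLM}, the spaces $L_p(\mu)$ with $p>2$ and dimension at least $2$ fail the pointwise BPB property for some range space, and \cite[Problem~6.4]{DKKLM} asks for a concrete one. The space $Z$ serves for all of them.

\begin{corollary}
If $2<p<\infty$ and $\dim L_p(\mu)\geq2$, then $(L_p(\mu),Z)$ fails the pointwise BPB property.
\end{corollary}

\begin{proof}
Suppose not, and take disjointly supported unit vectors $f,g\in L_p(\mu)$. For $x=f$ and $y=tg$ with $t>0$, inequality \eqref{eq:main} gives $1+2^{-n-4}t^2\leq(1+t^p)^{2/p}\leq1+t^p$, which is false for small $t$.
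\end{proof}

The second application depends on having the exponent $2$ without any isomorphic assumption. Following \cite{CDKKLM}, call $X$ \emph{uniformly micro-semitransitive} if for each $\eps>0$ there is $\beta>0$ such that any $x,y\in S_X$ with $\|x-y\|<\beta$ satisfy $y=Rx$ for some $R\in\mathcal{L}(X,X)$ with $\|R\|=1$ and $\|R-\Id\|<\eps$. This class includes the \emph{micro-transitive} spaces, for which $R$ can be chosen to be a surjective isometry. See \cite[\S 1.6]{CFR} for related work and for the question of whether the latter must be Hilbert spaces. The corollary below concerns only the isomorphic part of that question.

\begin{corollary}
Every uniformly micro-semitransitive Banach space $X$ is isomorphic to a Hilbert space.
\end{corollary}

\begin{proof}
Uniformly micro-semitransitive spaces are universal pointwise BPB domain spaces \cite[\S 2.5]{CDKKLM}, and their duals are again uniformly micro-semitransitive \cite[\S 3]{CDKKLM}. By Theorem~\ref{thm:main}, both $\delta_X(\eps)$ and $\delta_{X^*}(\eps)$ are therefore at least $C\eps^2$ for some $C>0$. Lindenstrauss' formula $\rho_X(t)=\sup_\eps\bigl(t\eps/2-\delta_{X^*}(\eps)\bigr)$ \cite[Proposition~1.e.2]{LT} gives $\rho_X(t)\leq t^2/(16C)$. These quadratic bounds on $\delta_X$ and $\rho_X$ imply, respectively, that $X$ has cotype $2$ and type $2$ \cite[Theorem~1.e.16]{LT}. By Kwapie\'n's theorem \cite{Kw}, such a space is isomorphic to a Hilbert space.
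\end{proof}

\section{Universal pointwise BPB range spaces}\label{sec:range}

According to \cite[Theorem~4.4]{DKKLM}, a space $Y$ of dimension at least $2$ which is both uniformly convex and uniformly smooth is not a universal pointwise BPB range space. The domain used there is an $\ell_2$-sum of renormings of $Y$. We show that strict convexity suffices, and that one two-dimensional domain works for all $Y$.

\begin{theorem}\label{thm:range}
There is a uniformly smooth two-dimensional space $E$ such that $(E,Y)$ fails the pointwise BPB property for every strictly convex Banach space $Y$ with $\dim Y\geq2$.
\end{theorem}

As in \cite[\S 2]{DKL} and \cite[\S 4]{DKKLM}, the obstruction comes from segments in the unit sphere of the domain. Here we make their union dense.

\begin{lemma}\label{lem:E}
There is a uniformly smooth two-dimensional space $E$ over $\K$ such that the midpoints of non-degenerate segments contained in $S_E$ are dense in $S_E$.
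\end{lemma}

\begin{proof}
Let $\varphi$ be the Cantor function, extended by $1$ on $[1,\infty)$. It is continuous and non-decreasing, vanishes only at $0$, and is locally constant on a dense open set $G\subset(0,\infty)$. Thus $M(t)=\int_0^t\varphi$ is a convex $C^1$ homeomorphism of $[0,\infty)$ with $M'(0)=0$, and $M$ is locally affine with positive slope on $G$. Let $E$ be $\K^2$ with the unit ball
\[
B_E=\bigl\{(z_1,z_2)\colon M(|z_1|)+M(|z_2|)\leq1\bigr\}.
\]
The defining function is $C^1$ in the real sense, and its gradient vanishes only at the origin. So the norm of $E$ is $C^1$ away from the origin, and $E$ is uniformly smooth by compactness.

Put $r=M^{-1}(1)$ and $h(s)=M^{-1}(1-M(s))$. Then $h$ is a homeomorphism of $[0,r]$ onto itself, and
\[
S_E=\bigl\{(\alpha s,\beta h(s))\colon0\leq s\leq r,\ |\alpha|=|\beta|=1\bigr\}.
\]
The set of $s\in(0,r)$ with $s\in G$ and $h(s)\in G$ is dense in $[0,r]$, being the intersection of two dense open sets. Near each such $s$ the function $h$ is affine, so $(\alpha s,\beta h(s))$ is the midpoint of a non-degenerate segment in $S_E$.
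\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Take $E$ from Lemma~\ref{lem:E} and an injective $T\in\mathcal{L}(E,Y)$ of norm one, and put $\eps=\min_{z\in S_E}\|Tz\|>0$. Suppose that $(E,Y)$ has the pointwise BPB property with a function $\tilde\eta$. By density, there are distinct $a,b\in S_E$ whose midpoint $x$ lies in $S_E$ and satisfies $\|Tx\|>1-\tilde\eta(\eps)$. Choose $S$ with $\|S\|=\|Sx\|=1$ and $\|S-T\|<\eps$. The last inequality makes $S$ injective. Hence $Sx\in S_Y$ is the midpoint of the distinct points $Sa,Sb\in B_Y$, contrary to strict convexity.
\end{proof}

\section{The pointwise BPB property for compact operators}\label{sec:compact}

Requiring $T$ and $S$ to be compact in Definition~\ref{def:pBPB} gives the \emph{pointwise BPB property for compact operators} \cite[Definition~5.1]{DKKLM}. The argument of \cite[Theorem~3.1]{DKKLM} perturbs an isomorphism, so it does not apply to this property in infinite dimensions. The argument of section~\ref{sec:domain} does.

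\begin{proposition}
If $(X,Z)$ has the pointwise BPB property for compact operators, then there is $C>0$ such that $\delta_X(\eps)\geq C\eps^2$ for $0<\eps\leq2$.
\end{proposition}

\begin{proof}
The operator $T$ in the proof of Theorem~\ref{thm:main} has rank at most two, so that proof applies unchanged.
\end{proof}

\section{Some open problems}\label{sec:problems}

For $1<p<2$, the spaces $L_p(\mu)$ satisfy the conclusion of Theorem~\ref{thm:main}. Our results therefore do not decide whether they are universal pointwise BPB domain spaces, which is \cite[Problem~6.3]{DKKLM}. Nor do they answer the following related question.

\begin{problem}
Must a universal pointwise BPB domain space be isomorphic to a Hilbert space?
\end{problem}

Since Theorem~\ref{thm:main} uses a single range space, one may also ask how much that space detects.

\begin{problem}
If $(X,Z)$ has the pointwise BPB property, must $X$ be a universal pointwise BPB domain space?
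\end{problem}

\begin{thebibliography}{99}

\bibitem{AAGM} \textsc{M.~D.~Acosta, R.~M.~Aron, D.~Garc\'{\i}a and M.~Maestre}, The Bishop--Phelps--Bollob\'as theorem for operators, \emph{J. Funct. Anal.} \textbf{254} (2008), 2780--2799.

\bibitem{ACKLM} \textsc{R.~Aron, Y.~S.~Choi, S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n}, The Bishop--Phelps--Bollob\'as version of Lindenstrauss properties A and B, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 6085--6101.

\bibitem{BCL} \textsc{K.~Ball, E.~A.~Carlen and E.~H.~Lieb}, Sharp uniform convexity and smoothness inequalities for trace norms, \emph{Invent. Math.} \textbf{115} (1994), 463--482.

\bibitem{CDKKLM} \textsc{F.~Cabello S\'anchez, S.~Dantas, V.~Kadets, S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n}, On Banach spaces whose group of isometries acts micro-transitively on the unit sphere, \emph{J. Math. Anal. Appl.} \textbf{488} (2020), 124046; arXiv:1906.09279.

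\bibitem{CFR} \textsc{F.~Cabello S\'anchez, V.~Ferenczi and B.~Randrianantoanina}, On Mazur rotations problem and its multidimensional versions, \emph{S\~ao Paulo J. Math. Sci.} \textbf{16} (2022), 406--458; arXiv:2012.08344.

\bibitem{DKKLM} \textsc{S.~Dantas, V.~Kadets, S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n}, On the pointwise Bishop--Phelps--Bollob\'as property for operators, \emph{Canad. J. Math.} \textbf{71} (2019), 1421--1443. Statement numbers refer to arXiv:1709.00032.

\bibitem{DKL} \textsc{S.~Dantas, S.~K.~Kim and H.~J.~Lee}, The Bishop--Phelps--Bollob\'as point property, \emph{J. Math. Anal. Appl.} \textbf{444} (2016), 1739--1751.

\bibitem{KL} \textsc{S.~K.~Kim and H.~J.~Lee}, Uniform convexity and Bishop--Phelps--Bollob\'as property, \emph{Canad. J. Math.} \textbf{66} (2014), 373--386.

\bibitem{Kw} \textsc{S.~Kwapie\'n}, Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients, \emph{Studia Math.} \textbf{44} (1972), 583--595.

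\bibitem{Lin} \textsc{J.~Lindenstrauss}, On operators which attain their norm, \emph{Israel J. Math.} \textbf{1} (1963), 139--148.

\bibitem{LT} \textsc{J.~Lindenstrauss and L.~Tzafriri}, \emph{Classical Banach Spaces II: Function Spaces}, Springer-Verlag, 1979.

\bibitem{Pi} \textsc{G.~Pisier}, Martingales with values in uniformly convex spaces, \emph{Israel J. Math.} \textbf{20} (1975), 326--350.

\end{thebibliography}
\end{document}
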